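\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mat}[4]{\left[\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right]}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Optimal bounds for arboreal images]{Optimal bounds on the index of the arboreal Galois representations of non-CM elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a non-CM elliptic curve over a number field, with $\ell$-adic image $G$, and let $\alpha$ be a rational point that is divisible by exactly $\ell^{d}$ modulo torsion. Cerchia and Rouse bounded the index of the image of the arboreal Galois representation of $(E,\alpha)$ by $\ell^{2d}\,|\GL_{2}(\Z_{\ell}):G|$ times a factor depending on $G$. We find the best possible factor for every $G$. For curves over $\Q$ and every odd $\ell$, we determine exactly which factors occur. The largest is $27$ for $\ell=3$, $25$ for $\ell=5$, $\ell$ for $\ell=7,11,13,17,37$, and $1$ otherwise. For $\ell=2$ we show that the factor is at most $2^{9}$ over $\Q$, which settles a case left open by Cerchia and Rouse.
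\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $E$ be an elliptic curve without complex multiplication over a number field $F$, let $\alpha\in E(F)$ have infinite order, and let $\ell$ be a prime. The reduction of $\alpha$ at a good prime $\mathfrak{p}$ has order prime to $\ell$ exactly when it is divisible by every power of $\ell$ in $E(\F_{\mathfrak{p}})$. Jones and Rouse \cite{JR} used this to express the density of such primes in terms of the image of a Galois representation, and they computed the density when that representation is surjective. This paper is about how far from surjective it can be.

Write $\Lambda=T_{\ell}(E)\cong\Z_{\ell}^{2}$ and $T_{\infty}=F(E[\ell^{\infty}])$. The group $G=\Gal(T_{\infty}/F)$ is open in $\GL_{2}(\Z_{\ell})$ by a theorem of Serre \cite{Serre}. Choose points $\beta_{n}$ with $\beta_{0}=\alpha$ and $\ell\beta_{n}=\beta_{n-1}$, and put $\xi_{\alpha}(\sigma)=(\sigma\beta_{n}-\beta_{n})_{n}\in\Lambda$. This cocycle and the action on $\Lambda$ together form the arboreal representation
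\[
\omega_{E,\alpha,\ell^{\infty}}:\Gal(\overline{F}/F)\to\Z_{\ell}^{2}\rtimes\GL_{2}(\Z_{\ell}).
\]
We call $W=\xi_{\alpha}(\Gal(\overline{F}/T_{\infty}))\subseteq\Lambda$ the \emph{Kummer image}. Let $d\geq0$ be the largest integer with $\alpha\in\ell^{d}E(F)+E(F)[\ell^{\infty}]$, and define $N(E,\alpha)=\ell^{-2d}|\Lambda:W|$. Then
\[
|\Z_{\ell}^{2}\rtimes\GL_{2}(\Z_{\ell}):\im\omega_{E,\alpha,\ell^{\infty}}|=\ell^{2d}\cdot N(E,\alpha)\cdot|\GL_{2}(\Z_{\ell}):G|.
\]

The finiteness of this index belongs to the Kummer theory of Ba\v{s}makov \cite{Bashmakov}, Ribet \cite{Ribet} and Bertrand \cite{Bertrand}. Explicit bounds were given by Lombardo and Tronto \cite{LT1} and by Cerchia and Rouse \cite[Theorem 1]{CR}. The latter proved that
\begin{equation}\label{CRbound}
N(E,\alpha)\leq\ell^{2r+s}.
\end{equation}
Here $r$ is the least positive value of $\ord_{\ell}(x-1)$ for a scalar $xI\in G$, and $\ell^{s}$ is the largest degree of a cyclic $\ell$-power isogeny from $E$ defined over $F$. They showed by examples that \eqref{CRbound} is sharp for some groups $G$ and not for others.

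Our first result gives the sharp bound for every $G$. If $L\subseteq\Lambda$ is a $G$-stable subgroup with $\Lambda/L$ finite and cyclic, let $e(L)$ be the exponent of the image of
\[
H^{1}(G,\Q_{\ell}^{2}/L)\to H^{1}(G,\Q_{\ell}^{2}/\Lambda).
\]
Let $N(G)$ be the maximum of $|\Lambda:L|\,e(L)^{2}$ over the finitely many such $L$.

\begin{thm}\label{general}
Fix a prime $\ell$, an open subgroup $G\subseteq\GL_{2}(\Z_{\ell})$ and an integer $d\geq0$. As $(F,E,\alpha)$ ranges over all triples with these invariants, the Kummer images that occur are exactly the groups $\ell^{d+k}L$, with $L$ as above and $1\leq\ell^{k}\leq e(L)$. In particular $N(E,\alpha)\leq N(G)\leq\ell^{2r+s}$, and $N(E,\alpha)=N(G)$ for some triple.
\end{thm}

The ratio $\ell^{2r+s}/N(G)$ is unbounded. For example, if $\ell$ is odd and $G$ is defined by $\det g\equiv1\pmod{\ell^{m}}$, then $r=m$ and $N(G)=1$.

Theorem~\ref{general} shows that any further improvement has to use the ground field. Our main result does this for $\Q$.

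\begin{thm}\label{main}
Let $\ell$ be an odd prime. As $E$ ranges over the non-CM elliptic curves over $\Q$ and $\alpha$ over the points of infinite order in $E(\Q)$, the set of values of $N(E,\alpha)$ is exactly
\[
\begin{cases}
\{1,3,9,27\} & \text{if }\ell=3,\\
\{1,5,25\} & \text{if }\ell=5,\\
\{1,\ell\} & \text{if }\ell\in\{7,11,13,17,37\},\\
\{1\} & \text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{rem}
The closest earlier work over $\Q$ is that of Lawson and Wuthrich \cite{LW} on the cohomology of torsion fields, and that of Lombardo and Tronto \cite{LT2}, who gave uniform bounds for scalars, cohomology and Kummer degrees. With the scalars found in \cite{LT2} and by Rouse, Sutherland and Zureick-Brown \cite{RSZB}, the bound \eqref{CRbound} gives $3^{6}$, $5^{4}$ and $7^{3}$ for $\ell=3,5,7$. Theorem~\ref{main} replaces these by the optimal $3^{3}$, $5^{2}$ and $7$. For $\ell\geq11$ the upper bounds can already be deduced from \cite{LW} and \cite{LT2}, and we include the short proof for completeness.
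\end{rem}

The value $25$ is attained by the point $(-1,3)$ on $Y^{2}+8XY+7Y=X^{3}+7X^{2}$. The value $27$ is attained by the image of the point $(-36,192)$ on $Y^{2}+18XY+213Y=X^{3}$ under the $3$-isogeny that kills $(0,0)$. Both points become divisible by $\ell$ over $T_{\infty}$ although $d=0$. For $\ell\geq7$ nothing of this kind happens, and we obtain the image exactly.

\begin{cor}\label{exact}
Suppose that $F=\Q$ and $\ell\geq7$. Let $\phi:E'\to E$ be a rational isogeny of largest $\ell$-power degree such that $\alpha+T\in\phi(E'(\Q))$ for some $T\in E(\Q)[\ell^{\infty}]$. Then $W=\phi(T_{\ell}(E'))$, and the image of $\omega_{E,\alpha+T,\ell^{\infty}}$ is conjugate to $W\rtimes G$.
\end{cor}

For $\ell=2$, Cerchia and Rouse consider the curves over $\Q$ whose image is the group $X_{243g}$ of \cite{RZB}. Here $r=3$, $s=4$ and $G$ has index $96$, so their bound for the index is $98304$ when $d=0$. They leave open whether it is attained. It is not.

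\begin{thm}\label{two}
If $F=\Q$ and $\ell=2$, then $N(E,\alpha)\leq2^{9}$. Hence the image of $\omega_{E,\alpha,2^{\infty}}$ has index at most $2^{2d}\cdot49152$.
\end{thm}

We have not determined the optimal constant over $\Q$ for $\ell=2$, and we do not claim that Theorem~\ref{two} is sharp.

The proofs in \cite{CR,LT1,LT2} bound the exponent of a cohomology group of $G$. We ask instead which of its classes come from rational points. We compute the cocycles explicitly and test them at the primes of bad reduction. The classes that would violate Theorem~\ref{main} are excluded by arithmetic facts such as $2^{6}\not\equiv1\pmod{49}$, the class number of $\Q(\mu_{5})$, and Fermat's Last Theorem for exponent $3$. A local argument of this kind was used for the single curve 121c2 in \cite[Proposition 15]{LW}.

\section{Proof of Theorem~\ref{general}}

Matrices act on column vectors, cocycles are continuous, and groups are generated topologically. Put $V=\Lambda\otimes\Q_{\ell}$. By a \emph{lattice} we mean a $G$-stable $\Z_{\ell}$-lattice in $V$. A lattice $L$ is the Tate module of a curve $E_{L}$ isogenous to $E$ over $F$, with $E_{L}[\ell^{\infty}]=V/L$. An inclusion $L\subseteq L'$ corresponds to an isogeny $E_{L}\to E_{L'}$ of degree $|L':L|$. Define
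\[
H(L)=H^{1}(G,V/L),\qquad \Sigma(L)=H(L)\cap\bigl(E_{L}(F)\otimes\Q_{\ell}/\Z_{\ell}\bigr),
\]
the intersection being taken in $H^{1}(F,V/L)$. Both groups are functorial for inclusions. Scaling identifies $H(\ell^{-1}L)$ with $H(L)$, and the natural map $H(L)\to H(\ell^{-1}L)$ then becomes multiplication by $\ell$.

If $z=xI\in G$, then every cocycle satisfies $(x-1)\xi(g)=(g-1)\xi(z)$. This gives the following form of Sah's lemma.

\begin{lem}\label{sah}
If $z=xI\in G$, then $x-1$ kills $H(L)$. If $\xi$ is a cocycle with $\xi(z)$ fixed by $G$, then $(x-1)\xi=0$ as a function on $G$.
\end{lem}

\begin{lem}\label{kummer}
\begin{enumerate}
\item Let $L\subseteq\Lambda$ be a lattice, with isogeny $\phi:E_{L}\to E$. Then $\xi_{\alpha}$ is a coboundary in $V/L$ if and only if $\alpha\in\phi(E_{L}(F))+E(F)[\ell^{\infty}]$. In this case $W\subseteq L$.
\item The group $W$ is a lattice, and $\xi_{\alpha}$ defines a class in $\Sigma(W)$.
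\item We have $W=\ell^{d+k}L$ with $k\geq0$ and $\Lambda/L$ cyclic, so that $N(E,\alpha)=\ell^{2k}|\Lambda:L|$. If $k\geq1$, then $\Sigma(L)\to\Sigma(\ell^{1-k}\Lambda)$ is nonzero. Equivalently, the image of $\Sigma(L)$ in $H(\Lambda)$ has exponent at least $\ell^{k}$.
\end{enumerate}
\end{lem}

\begin{proof}
The class of $\xi_{\alpha}$ in $H^{1}(F,\Lambda/L)$ is the image of $\alpha$ under the connecting map of $\phi$. The kernel of $H^{1}(F,\Lambda/L)\to H^{1}(F,V/L)$ is the image of $E(F)[\ell^{\infty}]$ under the same map. Coboundaries vanish on $\Gal(\overline{F}/T_{\infty})$. This proves (1).

If $W=0$, then $\xi_{\alpha}$ defines a class in $H(\ell^{d+r+1}\Lambda)$. By Lemma~\ref{sah} it dies in $H(\ell^{d+1}\Lambda)$, contradicting (1). So $W$ is a nonzero closed $G$-stable subgroup, and it is a lattice because $G$ is open. Modulo $W$ the cocycle $\xi_{\alpha}$ factors through $G$. If $\ell^{m}\Lambda\subseteq W$, its class is the image of $\alpha\otimes\ell^{-m}$ under the corresponding isogeny $E\to E_{W}$. This proves (2).

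By (1) we have $W\subseteq\ell^{d}\Lambda$, so $W$ has the stated form. If $k\geq1$, the class in (2) has nonzero image in $H(\ell^{d+1}\Lambda)$, again by (1). Scaling by $\ell^{-d-k}$ gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Lemma~\ref{kummer} shows that every Kummer image has the stated form. We have $e(L)\leq\ell^{r}$ by Lemma~\ref{sah}, and $|\Lambda:L|\leq\ell^{s}$ by considering the dual isogeny. Hence $N(G)\leq\ell^{2r+s}$.

Conversely, let $1\leq\ell^{k}\leq e(L)$. Choose a class in $H(L)$ whose image in $H(\Lambda)$ has order exactly $\ell^{k}$. It dies in $H(\ell^{-k}\Lambda)$, so it is represented by a cocycle with values in $\ell^{-k}\Lambda/L$. Scaling gives a cocycle $\xi:G\to\Lambda/\ell^{k}L$, and
\[
\Gamma=\{(v,g)\in\Lambda\rtimes G: v\equiv\xi(g)\bmod\ell^{k}L\}
\]
is an open subgroup of $\Z_{\ell}^{2}\rtimes\GL_{2}(\Z_{\ell})$. The cocycle $(v,g)\mapsto v$ on $\Gamma$ is not a coboundary in $V/\ell\Lambda$. For $k=0$ this holds because $L\not\subseteq\ell\Lambda$, and for $k\geq1$ because $\xi$ is nonzero in $H(\ell\Lambda)$.

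For $E:Y^{2}+Y=X^{3}-X$ over $\Q$ and $\alpha_{0}=(0,0)$, the arboreal representation is surjective for every $\ell$ \cite[Example 5.4]{JR}. Let $F$ be the fixed field of the preimage of $\Gamma$. Over $F$ the $\ell$-adic image is $G$, the Kummer image of $\alpha_{0}$ is $\ell^{k}L$, and $\alpha_{0}$ has $d=0$ by Lemma~\ref{kummer}(1). The point $\ell^{d}\alpha_{0}$ has the required invariants.
\end{proof}

\section{Proof of Theorem~\ref{main}}

In this section $F=\Q$ and $\ell$ is odd. By Mazur and Kenku \cite{Mazur78,Kenku}, the odd prime powers greater than $1$ that are degrees of cyclic isogenies of non-CM curves over $\Q$ are
\begin{equation}\label{degrees}
3,\ 9,\ 5,\ 25,\ 7,\ 11,\ 13,\ 17,\ 37.
\end{equation}
Only $3,9,5,7$ are orders of rational torsion points \cite{Mazur77}. The upper bounds will follow from the next result.

\begin{prop}\label{kill}
Let $L\subseteq L'$ be lattices. If $\ell\geq7$, then $\Sigma(L)=0$. The map $\Sigma(L)\to\Sigma(L')$ is zero if $\ell=5$ and $|L':L|\geq5$, or if $\ell=3$ and $|L':L|\geq9$.
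\end{prop}

Our main local tool is the following.

\begin{lem}\label{tate}
Let $p$ be any prime, and let $K/\Q_{p}$ be a finite extension over which $E$ is a Tate curve. Let $V^{+}\subset V$ be the line coming from the roots of unity. If a cocycle $\xi$ represents a class in $\Sigma(L)$, then $\xi(\sigma)\in(V^{+}+L)/L$ for all $\sigma\in\Gal(\overline{K}/K)$.
\end{lem}

\begin{proof}
A point of $E_{L}(K)$ comes from an element of $K^{\times}$, whose $\ell$-power roots give Kummer cocycles with values in $\mu_{\ell^{\infty}}=(V^{+}+L)/L$. Coboundaries also take values there, since the action on $V/V^{+}$ is trivial.
\end{proof}

We now fix coordinates. To prove Proposition~\ref{kill} we may assume that some $H(L)$ is nonzero. If $g\in G$ is scalar modulo $\ell$, then $g^{\ell^{m}}$ converges to a scalar with the same reduction. So by Lemma~\ref{sah} the image of $G$ modulo $\ell$ contains no nontrivial scalar. It is then contained in a Borel subgroup \cite[Lemma 4]{LW}. Thus $G=S\rtimes R$, where $S$ is a pro-$\ell$ group and $R$ is abelian of exponent dividing $\ell-1$. We take $R$ to contain a complex conjugation $\tau$.

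Choose a basis $e_{1},e_{2}$ of $V$ with $\tau=\diag(1,-1)$. Then $R$ lies in the group $D$ of diagonal matrices in $G$, and every lattice is the sum of its intersections with the two axes. Scale $e_{1}$ so that the upper right entries of $G$ generate $\Z_{\ell}$, and let the lower left entries generate $\ell^{n}\Z_{\ell}$. Up to scaling, the lattices are
\[
L_{i}=\Z_{\ell}\,\ell^{-i}e_{1}\oplus\Z_{\ell}\,e_{2},\qquad 0\leq i\leq n.
\]
Put $E_{i}=E_{L_{i}}$. The number $\ell^{n}$ is in the list \eqref{degrees}. We write elements of $G$ as $\mat{a}{b}{\ell^{n}c}{d}$; until Proposition~\ref{kill} is proved, $d$ denotes this matrix entry. The characters $\chi_{1}=a\bmod\ell$ and $\chi_{2}=d\bmod\ell$ have as product the mod $\ell$ cyclotomic character $\varepsilon$.

Put $B(\beta)=\mat{1}{\beta}{0}{1}$ and $C(\gamma)=\mat{1}{0}{\gamma}{1}$. A matrix whose upper left entry is a unit factors uniquely as $C(\gamma)\,t\,B(\beta)$ with $t$ diagonal. In particular,
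\begin{equation}\label{BC}
B(\beta)C(\gamma)=C(\gamma/w)\diag(w,w^{-1})B(\beta/w),\qquad w=1+\beta\gamma.
\end{equation}
Write $V/L_{i}=A_{1}\oplus A_{2}$, with $A_{1}=\Q_{\ell}/\ell^{-i}\Z_{\ell}$ and $A_{2}=\Q_{\ell}/\Z_{\ell}$, and write cocycles as $\xi=(x,y)$. We always choose cocycles that vanish on $R$.

\begin{lem}\label{cocycle}
Let $t=\diag(a,d)$ and $t_{1}=\diag(a_{1},d_{1})$ lie in $D$, and let $B=B(\beta)$ and $C=C(\gamma)$ lie in $G$. Regard $\beta$ as a map $A_{2}\to A_{1}$ and $\gamma$ as a map $A_{1}\to A_{2}$. Then
\begin{gather*}
y(t)=0,\qquad x(B)=\tfrac12\beta y(B),\qquad x(C)=0,\\
(a-1)x(t_{1})=(a_{1}-1)x(t),\qquad (a-d^{2})y(B)=0,\qquad (a-1)y(C)=\gamma x(t).
\end{gather*}
\end{lem}

\begin{proof}
We use $\xi(ghg^{-1})=g\xi(h)+(1-ghg^{-1})\xi(g)$. The first line holds because $\tau$ commutes with $t$ and inverts $B$ and $C$. The second follows from $tt_{1}=t_{1}t$ and from the second coordinates of the relations $tBt^{-1}=B^{a/d}$ and $tCt^{-1}=C^{d/a}$.
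\end{proof}

Let $\theta:G\to\F_{\ell}$ be a character cutting out the subfield of degree $\ell$ in $\Q(\mu_{\ell^{2}})$.

\begin{lem}\label{cyclo}
Let $P\in E_{i}(\Q)$ have order $\ell$, and suppose that the class of $g\mapsto\theta(g)P$ lies in $\Sigma(L_{i})$.
\begin{enumerate}
\item If $E_{i}$ has split multiplicative reduction at $p$ and $P$ reduces to the singular point, then $p^{\ell-1}\equiv1\pmod{\ell^{2}}$.
\item Let $K/\Q_{2}$ be finite with residue field $\F_{2}$. Then $E_{i}(K)$ has no point of order $7$ if $\ell=7$, and no point of order $9$ if $\ell=3$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) we have $P\notin\mu_{\ell}$, so $\theta$ vanishes on the decomposition group at $p$ by Lemma~\ref{tate}. In (2), a reduction that is good, nonsplit multiplicative or additive has at most $5$, $3$ or $2$ nonsingular points, and Tamagawa number at most $1$, $2$ or $4$, respectively. So a point of order $7$ or $9$ makes $E_{i}$ a Tate curve over $K$. Since $\mu_{\ell}\not\subset K$, we have $P\notin\mu_{\ell}$. Then $\theta$ vanishes on $\Gal(\overline{K}/K)$, contrary to $2^{\ell-1}\not\equiv1\pmod{\ell^{2}}$.
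\end{proof}

We will use the universal curve with a point $(0,0)$ of order $5$,
\[
\mathcal{E}_{\lambda}:Y^{2}+(1-\lambda)XY-\lambda Y=X^{3}-\lambda X^{2}.
\]
It is isomorphic to $\mathcal{E}_{-1/\lambda}$ and has discriminant $\lambda^{5}(\lambda^{2}-11\lambda-1)$. V\'elu's model \cite{Velu} of its quotient by $\langle(0,0)\rangle$, for which the isogeny preserves the invariant differential, has discriminant $\lambda(\lambda^{2}-11\lambda-1)^{5}$. If the quotient has $5$-torsion $\Z/5\Z\times\mu_{5}$, then $\lambda=w^{5}$ with $w\in\Q$, and the quotient is $\mathcal{E}_{\lambda'}$ with
\begin{equation}\label{X5}
\lambda'=\frac{wf(w)}{g(w)},\qquad
\begin{aligned}
f(w)&=w^{4}+3w^{3}+4w^{2}+2w+1,\\
g(w)&=w^{4}-2w^{3}+4w^{2}-3w+1.
\end{aligned}
\end{equation}
This is the classical parametrization of $X(5)$; see Fisher \cite{Fisher} for descent in these families.

\begin{lem}\label{five}
If $\ell\geq5$, then $\Sigma(L_{1})=0$. If $\ell\geq7$, then also $\Sigma(L_{0})=0$.
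\end{lem}

\begin{proof}
Put $\psi=\chi_{1}/\chi_{2}$. The congruence filtration shows that $R$ acts on the Frattini quotient of $S$ through characters among $1,\psi,\psi^{-1}$. Since some $H(L)$ is nonzero, so is $H^{1}(G,\F_{\ell}(\chi))=\Hom_{R}(S,\F_{\ell}(\chi))$ for $\chi=\chi_{1}$ or $\chi_{2}$. Comparing values at $\tau$, we find that
\[
\chi_{1}=1\qquad\text{or}\qquad\chi_{1}=\chi_{2}^{2}.
\]
In the second case $\chi_{2}^{3}=\varepsilon$, so cubing is bijective on $\F_{\ell}^{\times}$. In both cases $\chi_{1}$ and $\chi_{2}$ are powers of $\varepsilon$, the group $R=\langle\rho\rangle$ is cyclic, and $\psi(\rho)$ has order $\ell-1>2$. Inertia at $p\neq\ell$ acts through $S$, so $E$ is semistable away from $\ell$.

We claim that $G$ is generated by $D$, $B=B(1)$ and $C=C(\ell^{n})$ (compare \cite{Greenberg}). Take an $R$-stable line in the Frattini quotient of $S$, and a minimal closed $R$-stable subgroup of $S$ mapping onto it. By Maschke's theorem this subgroup is procyclic. So $S$ is generated by elements $g$ with $\rho g\rho^{-1}=g^{\nu}$ for some $\nu\in\Z_{\ell}^{\times}$. Then $\log g$ is an eigenvector for conjugation by $\rho$, so $g$ is diagonal or triangular unipotent. The claim now follows from our normalization of the off-diagonal entries.

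\medskip
\emph{Case 1: $\chi_{1}=1$.} Here $E_{0}$ has a rational point of order $\ell$, so $\ell^{n}\in\{5,25,7\}$. Lemma~\ref{cocycle} with $t=\rho$ gives $\xi(B)=0$. There is a $t_{0}\in D$ with $\ord_{\ell}(a-1)=1$. For $n=1$ this follows from \eqref{BC}, and for $n=2$ from the absence of rational points of order $25$. Subtracting the coboundary of an element of $A_{1}$, we arrange that $x(t_{0})=0$. Lemma~\ref{cocycle} gives $\ell y(C)=0$, and then $\gamma x(t)=0$ for all $t\in D$, where $\gamma=\ell^{n}$. For $L_{n}$ the map $\gamma$ is bijective. Thus $\xi$ vanishes on $D$ and is the coboundary of $\gamma^{-1}y(C)\in A_{1}[\ell]$. This proves that $H(L_{n})=0$, and settles $\ell^{n}=5$.

It remains to show that $\Sigma(L_{n-1})=0$ when $\ell^{n}=7$ or $25$. Since $H(L_{n})=0$, a nonzero class is given by a homomorphism $\xi:G\to L_{n}/L_{n-1}$. Let $p\neq\ell$ be a prime of multiplicative reduction. If $L_{n}\not\subset V^{+}+L_{n-1}$, then $\xi$ is unramified at $p$ by Lemma~\ref{tate}. Otherwise $V^{+}$ is spanned by $C^{m}e_{1}$ for some $m\in\Z_{\ell}$. Then inertia lies in $C^{m}\langle B\rangle C^{-m}$, and again $\xi$ is unramified. By the Kronecker--Weber theorem, $\xi=\theta P$ for a generator $P$ of $L_{n}/L_{n-1}$. For $\ell=7$ this contradicts Lemma~\ref{cyclo}(2).

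For $\ell^{n}=25$ we have $E_{1}=\mathcal{E}_{\lambda'}$ as in \eqref{X5}. Lemma~\ref{cyclo}(1) applies at every prime with $\ord_{p}\lambda'\neq0$, so all these primes lie in the subgroup $U=\{\pm1,\pm7\}$ of $(\Z/25\Z)^{\times}$. Write $w=w_{1}/w_{2}$ in lowest terms. The integers $w_{1}$, $w_{2}$, $w_{2}^{4}f(w)$ and $w_{2}^{4}g(w)$ are pairwise coprime, except that the last two may share powers of $5$. So $w$ lies in $U$ modulo $25$, and so do the prime-to-$5$ parts of $f(w)$ and $g(w)$. But $f(1)=g(-1)=11$ and $f(7)\equiv16\pmod{25}$. If $w\equiv-7\pmod{25}$, then $f(w)\equiv f(-7)=1555\pmod{125}$ because $5\mid f'(-7)$, and so $f(w)/5\equiv11\pmod{25}$. Each case is a contradiction.

\medskip
\emph{Case 2: $\chi_{1}=\chi_{2}^{2}$.} The trace of Frobenius at $2$ is an integer $m$ with $|m|\leq3$, and $m\equiv\nu+\nu^{2}\pmod{\ell}$ where $\nu^{3}=2$ in $\F_{\ell}$. So $\ell$ divides $m^{3}-6m-6$, which is one of $-15,-2,-1,-6,-11,-10,3$. Hence $\ell=5$ or $11$.

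If $\ell=11$, then $j(E)$ is $-11^{2}$ or $-11\cdot131^{3}$, the non-CM values on $X_{0}(11)(\Q)$. Since $E$ is semistable away from $11$, it has conductor $121$. The non-CM curves of this conductor have rank $0$ \cite{Cremona}, so every $\Sigma(L)$ vanishes.

Let $\ell=5$, so that $\chi_{1}=\varepsilon^{2}$ and $\chi_{2}=\varepsilon^{3}$. Suppose that $\xi$ represents a class of order $5$ in $\Sigma(L_{1})$. Since $R$ has no invariants on $V/L_{1}$, we have $5\xi=0$ and $\xi(D)=0$. Lemma~\ref{cocycle} gives $\xi(C)=0$ and $x(B)=0$. So $\xi$ takes values in $A_{2}[5]$, the kernel of the dual $\hat\phi$ of $\phi:E_{0}\to E_{1}$. Comparing values on generators shows that $\xi$ is a nonzero multiple of the cocycle $b/d\bmod5$, which is the extension class of $E_{0}[5]$. It dies in $H^{1}(\Q,E_{1})$, so it comes from $E_{0}(\Q)/\hat\phi E_{1}(\Q)$. We show that it cuts out an unramified extension of degree $5$ of $\Q(\mu_{5})$. This is impossible, as that field has class number $1$.

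Let $\sigma$ be an inertia element at $p\neq5$ with $b\not\equiv0\pmod5$. The reduction at $p$ is multiplicative, and $V^{+}$ is spanned by $be_{1}+(d-1)e_{2}$, where $d\equiv1\pmod5$. So $(V^{+}+L_{1})/L_{1}$ meets $A_{2}[5]$ trivially. Lemma~\ref{tate} gives $\xi(\sigma)=0$, a contradiction.

At $5$ we show that $\xi$ is trivial in $H^{1}(\Q_{5},\ker\hat\phi)$. The curve $E_{0}$ is the quadratic twist by $5$ of some $\mathcal{E}_{\lambda}$ with $\ord_{5}\lambda\geq0$. If $\lambda\not\equiv3\pmod5$, then $\mathcal{E}_{\lambda}$ has good ordinary or multiplicative reduction. Over $\Q_{5}$ its $5$-torsion then contains a ramified line as well as a rational point, so the extension splits.

Suppose that $\lambda\equiv3\pmod5$. Since $4(\lambda^{2}-11\lambda-1)=(2\lambda-11)^{2}-125$, the discriminant of $\mathcal{E}_{\lambda}$ has valuation $2$ or $3$. Also $5\mid c_{4}$, so $j$ is integral. Twisting gives a model of $E_{0}$ with discriminant of valuation $8$ or $9$, which is minimal. It gives a model of $E_{1}$ with valuation $16$ or $21$, whereas the minimal valuation is $4$ or $9$. Hence $\phi$ multiplies N\'eron differentials by $5$ times a unit, and $\hat\phi$ is an isomorphism on formal groups. Both curves have additive reduction and no $5$-torsion over $\Q_{5}$. So the pro-$5$ part of each $E_{i}(\Q_{5})$ is isomorphic to $\Z_{5}$ and contains the formal group with index $5$. Therefore $\hat\phi E_{1}(\Q_{5})=E_{0}(\Q_{5})$, and $\xi$ is locally trivial.
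\end{proof}

Now let $\ell=3$. Since $-I\notin G$, we have $R=\langle\tau\rangle$ and $\chi_{1}=1$. Let $P=e_{1}/3\in E_{0}(\Q)$. Let $S^{*}$ be the group of all matrices $\mat{a}{b}{3^{n}c}{d}$ with $a,b,c,d\in\Z_{3}$ and $a\equiv d\equiv1\pmod3$. We use \cite[Corollary 1.3.1]{RSZB}: for a non-CM curve over $\Q$ with a rational $3$-isogeny, the group $\pm G$ has index dividing $36$ in $\GL_{2}(\Z_{3})$ and its modular curve has genus $0$. Thus $|S^{*}:S|\leq3^{3-n}$.

If $n=2$, then $S^{*}$ is $I+3M_{2}(\Z_{3})$ in a basis of $L_{1}$. Its Frattini quotient has coordinates $a'=(a-1)/3$, $d'=(d-1)/3$, $b$, $c$ modulo $3$, on which $\tau$ acts by $+,+,-,-$. A $\tau$-stable subgroup of index $3$ is the kernel of an eigenvector among the linear forms. The form $a'+d'$ is excluded because $\det G=\Z_{3}^{\times}$, and $b$ and $c$ are excluded by our normalization. So for $n=2$,
\begin{equation}\label{forms}
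S=S^{*}\quad\text{or $S$ is the kernel of one of}\quad a',\ d',\ a'-d',\ b+c,\ b-c.
\end{equation}
Except in the last two cases, $G$ is generated by $D$, $B(1)$ and $C(9)$. For these generators $B$ and $C$, a cocycle with $3\xi(B)=0$ satisfies
\begin{equation}\label{BCx}
y(C)=x(\diag(10,10^{-1}))\quad\text{in }A_{1},
\end{equation}
as one sees by applying $x$ to \eqref{BC}.

\begin{lem}\label{three}
If $\ell=3$, then $3\Sigma(L_{i})=0$ for all $i$.
\end{lem}

\begin{proof}
By Lemma~\ref{sah} we may assume that $4I\notin G$. Let $\xi$ represent a class in $\Sigma(L_{i})$, and put $z=10I$.

\medskip
\emph{Step 1: the case $n=2$.} Here $S$ is the kernel of $d'$ or of $a'$. Put $B=B(1)$ and $C=C(9)$. In the first case $D$ contains $\diag(4,1)$. We may assume that $\xi$ vanishes on this element, and then Lemma~\ref{cocycle} gives $3\xi=0$.

In the second case $D$ is generated by $\tau$, $z$ and $t=\diag(1,4)$. We may assume that $\xi(z)=0$, so that $9\xi=0$. Lemma~\ref{cocycle} gives $3\xi(B)=0$ and $\gamma x(t)=0$, where $\gamma=9$. Since $\diag(10,10^{-1})\in z\langle t^{3}\rangle$, equation \eqref{BCx} shows that the image of $y(C)$ in $A_{1}$ is a multiple of $3x(t)$.

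For $i=2$ we get $x(t)=0$, and after subtracting the coboundary of $\gamma^{-1}y(C)\in A_{1}[9]$ we have $3\xi=0$. For $i=1$ we get $3x(t)=0$, hence $3y(C)=0$ and $3\xi=0$. For $i=0$ we get $3y(C)=0$, so $3\xi$ is a multiple of $\theta P$. Since $e_{1}/9$ is a rational point of order $9$ on $E_{0}$, this multiple is zero by Lemma~\ref{cyclo}(2).

\medskip
\emph{Step 2: the group $G$ when $n=1$.} The group $S^{*}$ is generated by $4I$, $B(1)$ and $C(3)$, and the last two generate $S^{*}\cap\SL_{2}(\Z_{3})$. Let $S'=\langle S,4I\rangle$. Since $\tau$ acts trivially on $S'/S$, every element of $S'$ inverted by $\tau$ lies in $S$. If $S'=S^{*}$, this and the surjectivity of the determinant give $S=S^{*}$, which is false. So $|S^{*}:S'|=|S':S|=3$, and $S'$ is the kernel of $b+c$ or $b-c$ modulo $3$.

Put $\Pi=\mat{0}{1}{-3}{0}$ and $\zeta=(-1+\Pi)/2$, an element of order $3$. The form $b-c$ is nonzero on $B(1)$, $C(3)$ and $\zeta$. Its kernel therefore gives a cyclic cubic cover of $X_{0}(3)_{\overline{\Q}}$ branched at both cusps and at the elliptic point. Such a cover has genus $1$. Hence $S'$ is the kernel of $b+c$.

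It follows that $G$ is generated by $\zeta$, $B=B(3)$, $C=C(9)$ and $D$. The group $D\cap S$ has index $3$ in $(1+3\Z_{3})^{2}$, omits $4I$, and has determinant $1+3\Z_{3}$. So it is generated by $z$ and $t$, where $t=\diag(1,4)$ or $t=\diag(4,1)$. Let $S_{0}=\langle z,t,B,C\rangle$. This is the normal subgroup of $G$ that acts trivially on $E_{0}[3]$, and it also acts trivially on $E_{1}[3]$. It contains
\[
u=\frac{-13+3\Pi}{14}=C^{1/13}\diag\left(-\tfrac{13}{14},-\tfrac{14}{13}\right)B^{-1/13},
\]
which commutes with $\zeta$ and is inverted by $\tau$. The diagonal factor is congruent to $I$ modulo $27$, so it is a cube in $S_{0}$. Thus any homomorphism $\eta$ from $S_{0}$ to an $\F_{3}$-vector space satisfies
\begin{equation}\label{urel}
\eta(u)=\eta(C)-\eta(B).
\end{equation}

\medskip
\emph{Step 3: the cocycles when $n=1$.} Since $\zeta-1$ is surjective on $V/L_{i}$, we may assume that $\xi$ vanishes on $\langle\zeta,\tau\rangle$. Then $\xi(z)$ and $\xi(u)$ lie in $(V/L_{i})^{\zeta}$. This is the $G$-stable group $A_{1}[3]$ if $i=0$, and $A_{2}[3]$ if $i=1$. As $\xi(z)$ is fixed by $\tau$, it is fixed by $G$, and so $9\xi=0$.

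Lemma~\ref{cocycle} gives $3\xi(B)=0$. Applying \eqref{urel} to $3\xi$ gives $3\xi(C)=0$, and then Lemma~\ref{cocycle} gives $\gamma x(t)=0$ with $\gamma=9$. For $i=1$ it follows that $3\xi=0$. For $i=0$ it follows that $3\xi$ is a multiple of $\theta P$. Assume from now on that $i=0$ and that this multiple is nonzero, so $x(t)$ has order $9$.

If $t=\diag(1,4)$, then $\langle S_{0},\tau\rangle$ fixes the point $e_{1}/9$ of $E_{0}$. Its fixed field is a cubic subfield of $\Q(E_{0}[3])$, generated by a cube root of the discriminant. A pure cubic field has a place with residue field $\F_{2}$, so this contradicts Lemma~\ref{cyclo}(2).

So $t=\diag(4,1)$. We claim that $y(B)\neq0$. The image $\bar\xi$ of $\xi$ in $V/L_{1}$ takes values in $E_{1}[3]$, as one checks on generators. Its restriction to $S_{0}$ is a $G$-equivariant homomorphism. The element $\bar\xi(t)$ spans the first axis, which is not $G$-stable. So $y(B)$ or $y(C)$ is nonzero. Since $\tau$ inverts $u$ and acts trivially on $A_{1}[3]$, we have $\xi(u)=0$. Now \eqref{urel} gives $y(B)=y(C)$, proving the claim.

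\medskip
\emph{Step 4: reduction to Fermat's equation.} Let $p$ be any prime with
\begin{equation}\label{cusp}
\ord_{p}j(E_{1})=3\ord_{p}j(E_{0})<0.
\end{equation}
Over an extension $K/\Q_{p}$ of degree at most $2$, the curve $E_{0}$ is a Tate curve and $\langle P\rangle=\mu_{3}$. So $V^{+}$ is spanned by $e_{1}+3me_{2}$ for some $m\in\Z_{3}$. These lines are permuted transitively by $\langle\zeta,C\rangle$, so we may choose the place above $p$ with $V^{+}=\Q_{3}e_{1}$. Each $\sigma\in\Gal(\overline{K}/K)$ then acts as $B^{b/3}\diag(a,1)$ with $3\mid b$, and $y(\sigma)=(b/3)y(B)$. Lemma~\ref{tate} forces $9\mid b$. Thus $\mu_{9}$ is a direct summand of $E_{0}[9]$ over $K$, and the Tate parameter is a ninth power in $K$. We conclude that \eqref{cusp} implies $9\mid\ord_{p}j(E_{0})$.

Next we write down the modular curves $\mathcal{X}\to\mathcal{X}'\to X_{0}(3)$ attached to $\pm G$ and $\pm\langle S',\tau\rangle$. There is a coordinate $J$ on $X_{0}(3)$ with
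\[
j(E_{0})=\frac{(J+27)(J+3)^{3}}{J},\qquad j(E_{1})=\frac{(J+27)(J+243)^{3}}{J^{3}}.
\]
The elliptic point is $J=-27$, and the cubic cover $\mathcal{X}'$ is branched only at $J=0,\infty$. The group $\pm G$ contains $B(3)$ and every $\diag(a,1)$. So the Tate curve over $\Q((q^{1/3}))$ gives a point of $\mathcal{X}$, at which $J=3^{6}q+\cdots$. It follows that $\mathcal{X}'$ is given by $J=h^{3}$, and that $\mathcal{X}$ has a rational point above $h=0$.

The cover $\mathcal{X}\to\mathcal{X}'$ is cyclic of degree $3$ over $\Q$. It is unramified at the two cusps, because $B,C\in G$. Since $\mathcal{X}$ has genus $0$, the cover is branched at exactly two of the elliptic points $h^{3}=-27$. The branch locus is defined over $\Q$, so it is $h^{2}-3h+9=0$. Cyclic cubic covers with this branch locus are twists of one another by cubic characters of $\Gal(\overline{\Q}/\Q)$, so only one of them splits above $h=0$. The quotient of the $w$-line by $w\mapsto1/(1-w)$, namely
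\[
h=\frac{9w(w-1)}{w^{3}-3w+1},
\]
has these properties, and hence it is $\mathcal{X}$.

Our curve thus comes from some $w=w_{1}/w_{2}$ in lowest terms, with $M=w_{1}w_{2}(w_{1}-w_{2})\neq0$. For each prime $p\mid M$, including $p=3$, the formulas above give $\ord_{p}j(E_{0})=-3\ord_{p}M$ and $\ord_{p}j(E_{1})=-9\ord_{p}M$. So \eqref{cusp} holds, and $3\mid\ord_{p}M$. The pairwise coprime integers $w_{1}$, $w_{2}$ and $w_{1}-w_{2}$ are therefore nonzero cubes. This contradicts Fermat's Last Theorem for exponent $3$.
\end{proof}

\begin{lem}\label{nine}
If $\ell=3$ and $n=2$, then the maps $\Sigma(L_{2})\to\Sigma(\frac19L_{0})$ and $\Sigma(L_{0})\to\Sigma(L_{2})$ are zero.
\end{lem}

\begin{proof}
None of the five hyperplanes of $M_{2}(\F_{3})$ given by \eqref{forms} is closed under the Lie bracket. So cubes and commutators in $S$ generate the Frattini subgroup $I+9M_{2}(\Z_{3})$ of $S^{*}$. Hence $\Hom(S,\F_{3})$ is spanned by $a',d',b,c$. Also, $E_{1}[3]$ is unramified away from $3$, so $E$ is semistable away from $3$. By Lemma~\ref{three}, a class in $\Sigma(L_{i})$ is represented by a cocycle $\xi:G\to E_{i}[3]$ whose class in $H^{1}(\Q,E_{i}[3])$ comes from a rational point. We regard $x$ and $y$ as $\F_{3}$-valued.

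For $i=2$ the isogeny kills $A_{2}[3]$, so it suffices to prove that $x=0$. Here $x$ is a character of $G$, so on $S$ it is a combination of $a'$ and $d'$. If $C(9)\in G$, then Lemma~\ref{cocycle} shows that $x$ vanishes on $D$, and so $x=0$.

Otherwise $S$ is the kernel of $b\pm c$ and contains $4I$. Then $\xi(4I)\in E_{2}[3]^{G}=0$. Let $\sigma$ be an inertia element at $p\neq3$ with $x(\sigma)\neq0$. By Lemma~\ref{tate}, $V^{+}$ is spanned by $e_{1}+9me_{2}$ for some $m\in\Z_{3}$. So $\sigma=C(9m)B(b)C(-9m)$, which has $a'=d'=0$, a contradiction. Therefore $x$ is a multiple of $\theta$. Since $\theta(4I)\neq0$, we get $x=0$.

For $i=0$ the isogeny kills $A_{1}[3]$. On $S$ the function $y$ is a combination of $b$ and $c$, and $(0,c)$ is the coboundary of $e_{1}/27$ in $V/L_{2}$. So it suffices to show that $y$ is a multiple of $c$ on $S$. Suppose not. Then $S$ is not the kernel of $b\pm c$, and we may take $y=b+\kappa c$ with $\kappa\in\F_{3}$.

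Since $E_{1}[3]$ splits, $E_{0}$ has a model $Y^{2}+mXY+Y=X^{3}$ with $m\in\Q$. Put $Q=m^{2}+3m+9$. By V\'elu's formulas, $E_{0}$ and $E_{2}$ have discriminants
\[
\Delta_{0}=m^{3}-27=(m-3)Q,\qquad\Delta_{2}=(m-3)^{9}Q.
\]
The $3$-torsion field of each of these curves is generated by $\mu_{3}$ and a cube root of its discriminant. So in $H^{1}(\Q,\mu_{3})=\Q^{\times}/\Q^{\times3}$, the classes $b$ and $c$ are $\Delta_{0}^{\pm1}$ and $Q^{\pm1}$. The class $y$ is $Y^{\pm1}$, where $(X,Y)$ is our rational point.

As $b\neq0$, there is a prime $p$ with $3\nmid\ord_{p}\Delta_{0}$. Then $\ord_{p}m\geq0$, and the equation $Y(Y+mX+1)=X^{3}$ shows that $3\mid\ord_{p}Y$. Hence $\kappa\neq0$ and $3\nmid\ord_{p}Q$. If $p=3$, the condition on $\Delta_{0}$ forces $m\equiv3\pmod9$, and then $\ord_{3}Q=3$. So $p\neq3$.

Both $b$ and $c$ are now nonzero on a generator $\sigma$ of the image of inertia at $p$. Since $\sigma$ is unipotent, it has $a'=-d'$ and $a'^{2}=-bc\neq0$. So none of $a'$, $d'$, $a'-d'$ vanishes on $S$, and $S=S^{*}$ by \eqref{forms}. But then $\diag(10,10^{-1})$ is a cube in $D\cap S$, and \eqref{BCx} gives $\kappa=y(C(9))=0$. This is a contradiction.
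\end{proof}

\begin{proof}[Proof of Proposition~\ref{kill}]
For $\ell\geq7$ we have $n=1$, and Lemma~\ref{five} applies. For $\ell=5$, the isogeny $E_{L}\to E_{L'}$ factors through a $5$-isogeny, which starts or ends at $E_{1}$. So Lemma~\ref{five} applies again. For $\ell=3$, the isogeny factors through multiplication by $3$ or through a cyclic $9$-isogeny, and we use Lemma~\ref{three} or Lemma~\ref{nine}.
\end{proof}

From now on $d$ again denotes the divisibility parameter of a point.

\begin{proof}[Proof of Theorem~\ref{main}]
Write $W=\ell^{d+k}L$ as in Lemma~\ref{kummer}. If $k=0$, then $N(E,\alpha)$ is $1$ or lies in the list \eqref{degrees}. If $k\geq1$, then $\Sigma(L)\to\Sigma(\ell^{1-k}\Lambda)$ is nonzero, and $|\ell^{1-k}\Lambda:L|=N(E,\alpha)/\ell^{2}$. By Proposition~\ref{kill}, either $\ell=5$ and $N(E,\alpha)=25$, or $\ell=3$ and $N(E,\alpha)\leq27$. It remains to realize each value.

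\medskip
\emph{The values $1$ and $\ell$.} Start with a non-CM curve, chosen to have a rational $\ell$-isogeny if $\ell$ is in \eqref{degrees}. Infinitely many of its quadratic twists have positive rank, and all but finitely many have $-I\in G$. Take a twist with both properties and a point $\alpha$ of infinite order on it. Then $H(W)=0$. By Lemma~\ref{kummer}, $\alpha$ is up to torsion the image of a point $\alpha'\in E_{W}(\Q)$. The Kummer image of $\alpha'$ is the whole Tate module of $E_{W}$, so $N=1$ for $\alpha'$. The image of $\alpha'$ under an $\ell$-isogeny has $N=\ell$.

\medskip
\emph{The value $25$.} Let $E=\mathcal{E}_{-7}$, $P=(0,0)$ and $\alpha=(-1,3)$, and let $\phi:E\to E'$ have kernel $\langle P\rangle$. The discriminant is $-5^{3}7^{5}$, and $E$ is non-CM because it has multiplicative reduction at $7$. The function $XY+Y-X^{2}$ has divisor $5(P)-5(O)$ and induces the descent map $E(\Q)/\hat\phi E'(\Q)\hookrightarrow\Q^{\times}/\Q^{\times5}$. It takes the value $-1$ at $\alpha$ and $-7$ at $-P$.

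Thus $\alpha=\hat\phi(\alpha')$ with $\alpha'\in E'(\Q)$. A point $\beta$ with $\phi(\beta)=\alpha'$ is defined over a cyclic extension of degree dividing $5$ that is unramified outside $35$. This extension lies in $\Q(\mu_{25})\subset T_{\infty}$. Since $5\beta=\alpha$, we have $W\subseteq5\Lambda$.

The group $E(\F_{2})$ has order $5$, so $E(\Q)[5^{\infty}]=\langle P\rangle$. If $\alpha\in5E(\Q)+mP$, the descent map shows that $5\mid m$. But $\alpha\notin5E(\Q)$, because it is nonzero in $E(\F_{2})$. So $\alpha$ has infinite order and $d=0$. Therefore $N(E,\alpha)\geq25$, and equality holds by the upper bound.

\medskip
\emph{The values $9$ and $27$.} Let $E:Y^{2}+18XY+213Y=X^{3}$, $P=(0,0)$ and $\alpha=(-36,192)$, and let $\phi:E\to E'$ have kernel $\langle P\rangle$. The discriminant is $3^{7}71^{3}$, and $E$ has multiplicative reduction at $71$. The descent map $E(\Q)/\hat\phi E'(\Q)\hookrightarrow\Q^{\times}/\Q^{\times3}$ is induced by $Y$. It sends $\alpha$ to $3$ and $-P$ to $213$.

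The mod $3$ image carries the cocycle $\mat{1}{b}{0}{\pm1}\mapsto(b^{2}/2,\pm b)$ with values in $E[3]$; this is the class found in \cite{LW}. Its image in $H^{1}(\Q,\mu_{3})$ is the class of the discriminant or its inverse, that is, $3^{\pm1}$. So up to sign it differs from the Kummer class of $\alpha$ by a character with values in $\langle P\rangle$ that is unramified outside $3\cdot71$. Since $71\equiv2\pmod3$, this character has conductor dividing $9$. Hence $\alpha\in3E(T_{\infty})$, that is, $W\subseteq3\Lambda$. The Kummer image of $\phi(\alpha)$ therefore has index at least $27$.

The curve $E'$ contains $\mu_{3}$ and its discriminant $213\cdot81^{3}$ is not a cube, so $E'(\Q)[3]=0$. If $\phi(\alpha)\in3E'(\Q)$, then $\alpha\in\hat\phi E'(\Q)+\langle P\rangle$, which the descent map rules out. So $\phi(\alpha)$ has infinite order and $d=0$, and the same then holds for $\alpha$. The upper bound gives $N(E',\phi(\alpha))=27$. Thus $W=3\Lambda$ and $N(E,\alpha)=9$.
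\end{proof}

\begin{proof}[Proof of Corollary~\ref{exact}]
We have $\Sigma(W)=0$ by Proposition~\ref{kill}. By Lemma~\ref{kummer}, $W$ is then the smallest lattice $L$ for which $\alpha$ comes from $E_{L}(\Q)$ up to torsion. Choosing the division points of $\alpha+T$ to be images of division points on $E_{W}$ makes $\xi_{\alpha+T}$ take values in $W$. The image of the representation lies in $W\rtimes G$, contains $W$ and maps onto $G$, so it equals $W\rtimes G$.
\end{proof}

\section{Proof of Theorem~\ref{two}}

Let $F=\Q$ and $\ell=2$. We use three known facts: the index of $G$ divides $64$ or $96$ \cite[Corollary 1.3]{RZB}; the group $G$ contains all scalars congruent to $1$ modulo $16$ \cite[Theorem 3.16]{LT2}, so that $r\leq4$; and $s\leq4$ \cite{Kenku}. Write $\Gamma_{0}(2^{m})$ for the subgroup of $\GL_{2}(\Z_{2})$ with lower left entry divisible by $2^{m}$, and put $t_{w}=\diag(w,1)$. If $m\geq1$ and $G\subseteq\Gamma_{0}(2^{m})$, then $|\Gamma_{0}(2^{m}):G|\leq2^{6-m}$. The scalars in $G$ form the group $1+2^{r}\Z_{2}$, so $G$ has index $2^{r-1}$ in $G'=\Z_{2}^{\times}G$.

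\begin{lem}\label{rthree}
If $s\geq2$, then $r\leq3$.
\end{lem}

\begin{proof}
Suppose that $G\subseteq\Gamma_{0}(4)$ and $r\geq4$. Then $G'$ has index at most $2$ in $\Gamma_{0}(4)$, and there is a homomorphism $\eta:G'\to\Z/4\Z$ with $\eta(5I)=1$. Put $B=B(1)$, $C=C(4)$, $t=t_{5}$ and $h=\diag(5,5^{-1})=t^{2}/5$. We show that $\eta(t^{2})$ and $\eta(h)$ are both even, which is absurd.

One of $B$, $t_{-1}$, $t_{-1}B$ lies in $G'$. So in $G'$ the element $B^{2}$ is a square or is conjugate to its inverse, and $\eta(B^{2})$ is even. Likewise $\eta(C^{2})$ is even.

One of $t$, $tB$, $tC$ lies in $G'$. Otherwise $G'$ would contain $B$, $C$ and $-I$, which generate $\Gamma_{0}(4)\cap\SL_{2}(\Z_{2})$, and the surjectivity of the determinant would give $t\in G'$. Since $(tB)^{2}=t^{2}B^{6/5}$ and $(tC)^{2}=t^{2}C^{6}$, we see that $\eta(t^{2})$ is even.

Finally, \eqref{BC} gives $CB^{2}C^{-1}=C^{8/7}h^{2m}B^{-2/7}$ with $m$ odd. If $C$ or $CB$ lies in $G'$, the left side is conjugate to $B^{2}$ in $G'$, and so $2\eta(h)=0$. Otherwise $B\in G'$, and the same argument applies with $B$ and $C$ interchanged.
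\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
By Lemma~\ref{rthree}, we have $2r+s\leq9$ unless $r=3$ and $s=4$. Suppose that we are in this case and that $N(E,\alpha)=2^{10}$. By Lemma~\ref{kummer} there is a lattice $L$ with $\Lambda/L$ cyclic of order $16$, and a cocycle $\xi$ with class in $\Sigma(L)$, such that $4\xi$ is nonzero in $H(\Lambda)$. Choose a basis $e_{1},e_{2}$ of $L$ with $\Lambda=L+\Z_{2}e_{1}/16$. Then $G'=\Gamma_{0}(16)$. For the rest of the proof, write elements of $G$ as $\mat{a}{b}{16c}{d}$.

We may assume that $\xi(9I)=0$. Then $\xi=(x,y)$ takes values in $\frac18L/L=(\Z/8\Z)^{2}$. Both $\xi$ and the action on this group factor through
\[
G/(1+8\Z_{2})=\Gamma_{0}(16)/\Z_{2}^{\times},
\]
which is generated by the classes of $B=B(1)$, $C=C(16)$, $t_{5}$ and $t_{-1}$. We evaluate $x$, $y$ and $d\bmod8$ on these classes through their representatives in $G$. In the quotient we have
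\begin{equation}\label{rel2}
t_{w}Bt_{w}^{-1}=B^{w},\qquad BC=C^{1/17}\,t_{289}\,B^{1/17},
\end{equation}
and $t_{289}\in\langle t_{5}^{8}\rangle$. The image of $4\xi$ in $V/\Lambda$ is $y\,e_{2}/2$. So the character $y\bmod2$ is nonzero. It also differs from $(d-1)/2\bmod2$, which gives the coboundary of $e_{2}/4$.

Applying $x\bmod2$ to \eqref{rel2} gives $y(t_{w})\equiv\binom{w}{2}y(B)$ and $y(C)\equiv0\pmod2$. So $y(B)$ is odd, and $y(t_{5})$ is even. Consider the homomorphism $\pi=\mat{d}{y}{0}{1}\bmod4$, with values in a dihedral group of order $8$. By \eqref{rel2}, $\pi(t_{5})$ and $\pi(C)$ commute with $\pi(B)$, and $\pi(t_{-1})$ inverts it.

If $d(B)\equiv-1\pmod4$, then $\pi(B)$ has order $2$ and the image of $\pi$ lies in its centralizer. This centralizer is defined by $y\equiv(d-1)/2\pmod2$, which we have excluded. So $d(B)\equiv1\pmod4$, and $\pi(B)$ generates its own centralizer. It follows that
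\begin{equation}\label{last}
d\equiv1\pmod4\qquad\text{and}\qquad y\equiv b\pmod2
\end{equation}
on the subgroup generated by $B$, $C$ and $t_{5}$. This subgroup contains the class of every element of determinant $1$.

The character $b\bmod2$ of $G$ is nontrivial on a scalar multiple of $B$, whose determinant is $1$ modulo $8$. The corresponding quadratic field is therefore not in $\Q(\mu_{8})$, so it ramifies at an odd prime $p$. Let $\sigma$ be an inertia element at $p$ with $b$ odd. Then $\det\sigma=1$, so \eqref{last} shows that $y(\sigma)$ is odd and that $a+d\equiv d^{-1}+d\equiv2\pmod{16}$. The eigenvalues of $\sigma$ are roots of unity, so $\sigma$ is unipotent.

Since $E_{L}(\Q_{p})\otimes\Q_{2}/\Z_{2}=0$, we have $\xi(\sigma)\in(\sigma-1)(V/L)$. This is the image of the line spanned by $be_{1}+(d-1)e_{2}$, so $y(\sigma)$ is even. This contradiction proves that $N(E,\alpha)\leq2^{9}$. The bound on the index follows, as $2^{9}\cdot96=49152$.
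\end{proof}

\end{document}
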